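\documentclass[a4,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\k{\Bbbk}
\def\Hom{\operatorname{Hom}}
\def\sHom{\underline{\operatorname{Hom}}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\df{\operatorname{def}}
\def\ch{\operatorname{char}}
\def\soc{\operatorname{soc}}
\def\rad{\operatorname{rad}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem*{corollary}{COROLLARY}
\theoremstyle{definition}
\newtheorem*{maintheorem}{MAIN THEOREM}

\begin{document}

\title[Auslander--Reiten components of cyclotomic quiver Hecke algebras]
{Auslander--Reiten components of cyclotomic quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 20C08, 16G70, 16G60, 16E30.}
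\keywords{Auslander--Reiten quiver, Ariki--Koike algebras, KLR algebras, tree class, representation type.}

\begin{abstract}
We prove Erdmann's theorem on wild blocks of finite groups for cyclotomic Hecke algebras, at every level and in every characteristic: each component of the stable Auslander--Reiten quiver of a wild block is a tube or $\Z A_\infty$. In affine type $A$, this property separates the wild cyclotomic quiver Hecke algebras from the tame ones. In an arbitrary symmetrizable type, we obtain the same shapes for all infinite components once the defect exceeds an explicit bound. The proof rests on a new criterion for graded symmetric algebras, which compares the degree of the symmetrizing form with the growth of degrees in projective resolutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The blocks of the cyclotomic Hecke algebras of type $G(k,1,n)$ (\cite{AK}) are symmetric algebras, and they resemble blocks of finite groups in many respects. By \cite{BK-block, LM}, the blocks with integral parameters are cyclotomic quiver Hecke algebras $R^\Lambda(\beta)$ of affine type $A$. The latter algebras are defined for every symmetrizable Cartan datum (\cite{KL, Ro}).

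Once the simple modules are known, the next questions about such an algebra concern its representation type and the shape of its Auslander--Reiten quiver. Both are raised in the introduction of \cite{AP}. In affine type $A$, the first was answered in \cite{AIP} for level one, in \cite{Ar} for level two, and by Ariki, Song and Wang \cite{ASW} for all higher levels; see \cite{AHSW} for affine type $C$. Almost all of the algebras turn out to be wild. Their modules cannot be classified, but one can still ask how these modules are arranged in the Auslander--Reiten quiver. This article answers that question.

We call a symmetric algebra \emph{quasi-serial} if every infinite component of its stable Auslander--Reiten quiver is $\Z A_\infty$ or a tube $\Z A_\infty/\langle\tau^r\rangle$. For a dominant integral weight $\Lambda$ and $\beta\in Q_+$, the \emph{defect} is $\df(\beta)=(\Lambda,\beta)-\frac12(\beta,\beta)$. By \emph{tame} we mean tame and of infinite representation type.

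\begin{maintheorem}
Let $\k$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item In type $A^{(1)}_\ell$, every wild $R^\Lambda(\beta)$ is quasi-serial.
\item In type $A^{(1)}_\ell$, every tame $R^\Lambda(\beta)$ has a stable component $\Z A_\infty^\infty$ or $\Z\tilde A_{p,q}$, and has no component $\Z A_\infty$.
\item In any symmetrizable type, $R^\Lambda(\beta)$ is quasi-serial whenever
$$
\df(\beta)>\max_{i,j\in I}\left\{\tfrac32(\alpha_i,\alpha_i),\ (\Lambda,\alpha_i),\ -(\alpha_i,\alpha_j)\right\}.
$$
If the Cartan matrix is symmetric, it is enough that
$$
\df(\beta)>\max_{i,j\in I}\left\{1,\ \langle h_i,\Lambda\rangle,\ -a_{ij}\right\}.
$$
\end{enumerate}
\end{maintheorem}

The new statements are (1) and (3). Part (2) follows from the known description of the tame algebras, and shows that the stable Auslander--Reiten quiver detects wildness. The last bound is sharp, since the tame algebras in \cite{ASW} include examples that attain it. Outside type $A$, we do not treat the algebras whose defect is at most the bound.

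\begin{corollary}
Let $H$ be a cyclotomic Hecke algebra of type $G(k,1,n)$ with $q\neq1$ and arbitrary invertible parameters, and let $\mathcal B$ be a wild block of $H$. Then every component of the stable Auslander--Reiten quiver of $\mathcal B$ is $\Z A_\infty$ or a tube. In particular, the middle term of an almost split sequence of $\mathcal B$-modules has at most two non-projective indecomposable summands.
\end{corollary}

For group algebras, Webb \cite{We} listed the possible tree classes, and Erdmann \cite{Er} proved that only $A_\infty$ occurs in a wild block. Bergh and Erdmann \cite{BE} proved the same for wild quantum complete intersections at roots of unity. The Hecke algebras of symmetric groups in characteristic zero were studied in Schmider's thesis \cite{Sch}. We know of no earlier general result at higher level or in other Lie types.

The known proofs use vertices, rank varieties or explicit periodic modules, and we have no such description for a general $R^\Lambda(\beta)$. We use the grading instead. Let $A$ be a graded algebra with a symmetrizing form on $A_{2d}$. Suppose that its minimal projective resolutions grow polynomially, and that their $m$-th terms lie in degrees at most $\sigma m+O(1)$. We prove that \emph{$A$ is quasi-serial if $\sigma<d$} (Theorem \ref{thm:criterion}). For components of gradable modules, this comes from a subadditive function. The harder point is that components $\Z A_\infty^\infty$ and $\Z D_\infty$ always consist of gradable modules.

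For $R^\Lambda(\beta)$, the number $d$ is the defect. To bound $\sigma$, we use the dg-enhancement of Naisse and Vaz \cite{NV} and degenerate it to a nil-Coxeter algebra of type $B$. The resulting recursion is modelled on the resolutions of De Concini--Salvetti \cite{DS} and Benson \cite{Be}. In affine type $A$, it gives $\sigma<d$ outside a short list of cases, which we handle by changing the grading.

Section 2 collects the background. In Section 3 we state the three steps of the proof and deduce the main theorem from them. The steps are proved in Sections 4, 5 and 6, and the corollary in Section 7.

\subsection*{Conventions}
Gradings are $\Z$-gradings, and $M\langle j\rangle_r=M_{r-j}$. Modules over finite-dimensional algebras are finite-dimensional. We write $\hom(M,N)=\dim\Hom(M,N)$, and $\gamma\le\beta$ if $\beta-\gamma\in Q_+$.

\section{Preliminaries}

\subsection{Cyclotomic quiver Hecke algebras}
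Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with simple roots $\alpha_i$, simple coroots $h_i$ and Weyl group $W$. We choose the invariant form so that $(\alpha_i,\alpha_i)\in2\Z_{>0}$, with $(\alpha_i,\alpha_i)=2$ in symmetric type. For $\gamma=\sum c_i\alpha_i\in Q_+$, put
$$
|\gamma|=\textstyle\sum c_i,\qquad \rho(\gamma)=\frac12\sum c_i(\alpha_i,\alpha_i).
$$
Fix a dominant integral weight $\Lambda$ and write $m_i=\langle h_i,\Lambda\rangle$.

Let $Q_{i,i}=0$. For $i\ne j$, let $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ be homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg u=(\alpha_i,\alpha_i)$ and $\deg v=(\alpha_j,\alpha_j)$, with nonzero coefficient of $u^{-a_{ij}}$. In type $A_\ell^{(1)}$ we use the polynomials of \cite{ASW}. For $\ell\ge2$ these are $Q_{i,i+1}=u+v$ $(0\le i<\ell)$, $Q_{\ell,0}=u+tv$ with $t\ne0$, and $1$ for non-adjacent vertices. For $\ell=1$, $Q_{0,1}=u^2+tuv+v^2$.

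Let $n=|\beta|$ and $I^\beta=\{\nu\in I^n\mid\sum\alpha_{\nu_r}=\beta\}$. The quiver Hecke algebra $R(\beta)$ has generators $e(\nu)$ $(\nu\in I^\beta)$, $x_1,\dots,x_n$ and $\psi_1,\dots,\psi_{n-1}$, with the relations of \cite[Definition 2.5 (1)--(5)]{ASW}. It is graded by $\deg x_re(\nu)=(\alpha_{\nu_r},\alpha_{\nu_r})$ and $\deg\psi_re(\nu)=-(\alpha_{\nu_r},\alpha_{\nu_{r+1}})$. The algebra $R^\Lambda(\beta)$ is its quotient by the elements $x_1^{m_{\nu_1}}e(\nu)$. We always assume that the algebra under study is nonzero.

\begin{Prop}\label{prop:known}
Let $d=\df(\beta)$.
\begin{enumerate}
\item \emph{(\cite[Proposition 3.10]{SVV})} $R^\Lambda(\beta)$ has a symmetrizing form which vanishes outside degree $2d$.
\item \emph{(\cite{CR, KK})} If $\Lambda-\beta'\in W(\Lambda-\beta)$, then $R^\Lambda(\beta)$ and $R^\Lambda(\beta')$ are derived equivalent.
\item \emph{(\cite[Theorem 4.7]{KK})} Let $\beta=\beta'+\alpha_i$ and $e=\sum_{\nu_n=i}e(\nu)$. In $R(\beta)e\otimes_{R(\beta')}R^\Lambda(\beta')$, the elements
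$$
\psi_{j-1}\cdots\psi_1x_1^{r+m_i}\psi_1\cdots\psi_{n-1}e\otimes1\qquad(1\le j\le n,\ r\ge0)
$$
are right linearly independent over $R^\Lambda(\beta')$.
\end{enumerate}
\end{Prop}

Part (3) is the injectivity of the map $P:K_1\to K_0$ of \cite{KK}, written in the standard basis of $K_1$.

\subsection{Stable Auslander--Reiten quivers}\label{sub:AR}
Let $A$ be a symmetric algebra; our general reference is \cite{ARS}. We write $M[n]=\Omega^{-n}M$, taken without projective summands. Then $\tau=[-2]$, and there is a natural duality
\begin{equation}\label{eq:serre}
\sHom(M,N)\cong\sHom(N,M[-1])^*.
\end{equation}
A \emph{component} means a component of the stable Auslander--Reiten quiver. It is \emph{regular} if it contains no radical of an indecomposable projective module. Dimension is then additive on its meshes. Derived equivalent symmetric algebras are stably equivalent \cite{Ri}, so they have the same components and the same representation type \cite{Kr}.

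\begin{Theorem}\label{thm:shapes}
Let $\Theta$ be a component of a symmetric algebra.
\begin{enumerate}
\item \emph{(\cite{ARS, HPR})} If $\Theta$ is finite, it belongs to a representation-finite block. If $\Theta$ is infinite and contains a $\tau$-periodic module, it is a tube.
\item \emph{(\cite{KZ})} Suppose that $\Theta$ contains a non-periodic module whose minimal projective resolution has polynomial growth. Then $\Theta=\Z\Delta$, where $\Delta$ is Euclidean, $A_\infty$, $A^\infty_\infty$ or $D_\infty$. If $\Theta$ is regular, $\Delta$ is not Euclidean.
\end{enumerate}
\end{Theorem}

A positive integer function $f$ on a connected graph without loops is \emph{subadditive} if $2f(v)\ge\sum_{w}f(w)$, where $w$ runs over the neighbours of $v$ with multiplicity. It is \emph{additive} if equality always holds. By \cite{HPR}, a graph with a subadditive function which is not additive is a finite Dynkin diagram or $A_\infty$. These graphs have no bounded additive function.

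\subsection{Graded algebras}
Let $A$ be a finite-dimensional graded algebra. We use the following facts from \cite{GG}. Simple modules, projective modules and their radicals are gradable, and $\Omega^{\pm1}$ preserves gradability. The category of graded modules has almost split sequences, and they remain almost split when the grading is forgotten. Hence a component that contains one gradable module consists of gradable modules. We then call the component \emph{gradable}.

The next notion is an asymptotic variant of Backelin's rate \cite{Ba}.

\begin{Defn}
Let $\sigma\ge0$. A sequence $(V_m)_{m\ge0}$ of graded vector spaces is \emph{$\sigma$-bounded} if there is a constant $c$ such that $\dim V_m\le c(m+1)^c$ and $V_m$ vanishes in degrees greater than $\sigma m+c$. We say that $A$ has \emph{slope at most $\sigma$} if $\Tor^A_\bullet(M,N)$ is $\sigma$-bounded for all graded modules $M,N$.
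\end{Defn}

It suffices to check the condition on simple modules. It implies that minimal projective and injective resolutions of all modules, graded or not, have polynomial growth.

\subsection{Brauer graph algebras}\label{sub:brauer}
The stable Auslander--Reiten quiver of a symmetric algebra $A$ is determined by $A/\soc A$. Indeed, the non-projective indecomposable $A$-modules are the indecomposable $A/\soc A$-modules, and the only additional almost split sequences are the standard ones from $\rad P$ to $P/\soc P$.

We say that $A$ is \emph{of Brauer type} if it is derived equivalent to a symmetric algebra $A'$ with $A'/\soc A'\cong A''/\soc A''$ for a Brauer graph algebra $A''$. Such an algebra is not wild. If it is representation-infinite, then its components are tubes and components $\Z A_\infty^\infty$ or $\Z\tilde A_{p,q}$, and not all of them are tubes \cite[Theorems 2.1 and 2.2]{ES}.

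\section{Auslander--Reiten components of cyclotomic quiver Hecke algebras}

\subsection{Reduction to dominant weights}
The defect is constant on $W$-orbits of weights. By Proposition \ref{prop:known} (2), we may therefore assume that $\mu:=\Lambda-\beta$ is dominant. We may also assume $\beta\neq0$. Put $d=\df(\beta)$. If $\beta=\gamma+\eta$, then
\begin{equation}\label{eq:def}
d-\df(\gamma)=(\mu,\eta)+\tfrac12(\eta,\eta)=\tfrac12\big((\mu,\eta)+(\Lambda,\eta)-(\gamma,\eta)\big).
\end{equation}

\begin{Lemma}\label{lem:def}
If $0\le\gamma\le\beta$, then $\df(\gamma)\le d$ and $1-\frac12(\gamma,\gamma)\le d$.
\end{Lemma}
\begin{proof}
Write $\beta=\sum b_i\alpha_i$ and $\gamma=\sum t_ib_i\alpha_i$ with $0\le t_i\le1$. As in Kac's treatment of the fundamental region, we use the identity
$$
(\gamma,\eta)=\sum_it_i(1-t_i)b_i(\alpha_i,\beta)+\frac12\sum_{i,j}(t_i-t_j)^2b_ib_j(\alpha_i,\alpha_j).
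$$
The second sum is non-positive, and $(\alpha_i,\beta)\le(\alpha_i,\Lambda)$. Hence
$$
(\gamma,\eta)\le\sum_it_i(1-t_i)b_i(\alpha_i,\Lambda)\le(\Lambda,\eta),
$$
and \eqref{eq:def} gives the first inequality. The second follows from it if $(\Lambda,\gamma)>0$. If $(\Lambda,\gamma)=0$, then the middle sum vanishes, while $(\Lambda,\eta)=(\Lambda,\beta)>0$. Thus $-\frac12(\gamma,\gamma)=\df(\gamma)<d$.
\end{proof}

\subsection{Main strategy}
For $0<\gamma\le\beta$, define
$$
\sigma_1(\gamma)=\frac{\rho(\gamma)+\df(\gamma)}{|\gamma|},\qquad
\sigma_2(\gamma)=\frac{\rho(\gamma)-\frac12(\gamma,\gamma)}{|\gamma|-1}\quad(|\gamma|\ge2).
$$
Let $\sigma(\Lambda,\beta)$ be the maximum of all these numbers. Note that
\begin{equation}\label{eq:small}
\sigma_1(\alpha_i)=(\Lambda,\alpha_i),\qquad\sigma_2(\alpha_i+\alpha_j)=-(\alpha_i,\alpha_j).
\end{equation}

\textbf{Step 1:} We bound the slope.

\begin{Theorem}\label{thm:slope}
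The algebra $R^\Lambda(\beta)$ has slope at most $\sigma(\Lambda,\beta)$.
\end{Theorem}

\textbf{Step 2:} We prove a criterion for arbitrary graded symmetric algebras.

\begin{Theorem}\label{thm:criterion}
Let $A$ be a finite-dimensional graded algebra with a symmetrizing form which vanishes outside degree $2d$. If $A$ has slope at most $\sigma$ for some $\sigma<d$, then $A$ is quasi-serial.
\end{Theorem}

\textbf{Step 3:} We treat the cases in affine type $A$ to which Steps 1 and 2 do not apply directly. The outcome is as follows.

\begin{Theorem}\label{thm:dichotomy}
In type $A_\ell^{(1)}$, every $R^\Lambda(\beta)$ is quasi-serial or of Brauer type. Every tame $R^\Lambda(\beta)$ is of Brauer type.
\end{Theorem}

\subsection{Main result}

\begin{Prop}\label{prop:numerical}
Suppose that $\mu$ is dominant, and let $i,j$ run over the support of $\beta$. Then $\sigma(\Lambda,\beta)<d$, and hence $R^\Lambda(\beta)$ is quasi-serial, in each of the following cases.
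\begin{enumerate}
\item $d$ exceeds all of $\frac32(\alpha_i,\alpha_i)$, $(\Lambda,\alpha_i)$ and $-(\alpha_i,\alpha_j)$.
\item The Cartan matrix is symmetric, and $d$ exceeds $1$, all $m_i$ and all $-a_{ij}$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{eq:small}, we need only consider $\sigma_1(\gamma)$ for $|\gamma|\ge2$ and $\sigma_2(\gamma)$ for $|\gamma|\ge3$. We apply Lemma \ref{lem:def}.

(1) Let $D=\max\frac12(\alpha_i,\alpha_i)$. Then $\sigma_1(\gamma)\le D+\frac d2$ and $\sigma_2(\gamma)\le\frac{3D+d}2$. Both are less than $d$.

(2) In this case
\begin{equation}\label{eq:symmetric}
\sigma_1(\gamma)=1+\frac{\df(\gamma)}{|\gamma|},\qquad\sigma_2(\gamma)=1+\frac{1-\frac12(\gamma,\gamma)}{|\gamma|-1},
\end{equation}
and the numerators are at most $d$. So both numbers are less than $d$, except possibly when $d=2$ and the denominator is $2$. But if $d=2$, then $m_i\le1$ and $a_{ij}\ge-1$ on the support. Hence $\df(\gamma)\le1$ for $|\gamma|=2$, and $(\gamma,\gamma)\ge0$ for $|\gamma|=3$. These values are therefore at most $\frac32$.
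\end{proof}

\begin{proof}[Proof of the main theorem]
Part (3) follows from Proposition \ref{prop:numerical}. Parts (1) and (2) follow from Theorem \ref{thm:dichotomy} and Subsection \ref{sub:brauer}.
\end{proof}

\section{Proof of Step 1}

\subsection{A dg-algebra}
The dg-algebra in this subsection and Lemma \ref{lem:formal} are due to Naisse and Vaz \cite{NV}. We give short proofs, because we need a basis indexed by the Weyl group of type $B$.

Let $\k(x)=\k(x_1,\dots,x_n)$, and consider
$$
\mathcal L=\Big(\bigoplus_{\nu\in I^\beta}\k(x)\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_n)\,e(\nu)\Big)\rtimes\mathfrak S_n,
$$
where $\mathfrak S_n$ permutes the $x_r$, the $\theta_r$ and the letters of $\nu$. The polynomial representation (\cite{KL, Ro}) embeds $R(\beta)$ in $\mathcal L$. It sends $\psi_re(\nu)$ to $(x_r-x_{r+1})^{-1}(s_r-1)e(\nu)$ if $\nu_r=\nu_{r+1}$, and to a nonzero polynomial multiple of $s_re(\nu)$ otherwise.

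Let $B=B(\beta)$ be the subalgebra generated by $R(\beta)$ and $\theta:=\theta_1$. The element $\theta$ commutes with all $x_r$, all $e(\nu)$ and $\psi_2,\dots,\psi_{n-1}$. Moreover,
\begin{equation}\label{eq:theta}
\theta^2=0,\qquad\theta\psi_1\theta\psi_1+\psi_1\theta\psi_1\theta=0.
\end{equation}
We check the second relation on $e(\nu)$. If $\nu_1\ne\nu_2$, then $\psi_1\theta\psi_1$ is a polynomial multiple of $\theta_2$. If $\nu_1=\nu_2$, put $\omega=(\theta_2-\theta_1)/(x_1-x_2)$. Then $\psi_1\theta=\omega+\theta_2\psi_1$ and $\psi_1\theta\psi_1=\omega\psi_1$, so the left side equals $(\theta_1-\theta_2)\omega\psi_1=0$.

Put $T_0=\theta$ and $T_r=\psi_r$ for $r\geq1$. Let $W_n=\langle s_0,\dots,s_{n-1}\rangle$ be the Coxeter group of type $B_n$. For each $w\in W_n$, define $T_w$ by means of a fixed reduced expression. Let $F_pB$ be the span of the products of generators which involve at most $p$ of the $T_r$.

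\begin{Lemma}\label{lem:basis}
The elements $T_wx_1^{a_1}\cdots x_n^{a_n}e(\nu)$, with $w$ of length at most $p$, form a basis of $F_pB$.
\end{Lemma}
\begin{proof}
Modulo lower terms of the filtration, the $T_r$ square to zero, satisfy the braid relations of type $B_n$ up to sign, and permute the $x_j$. So these elements span $F_pB$.

Let $K$ be the field of symmetric rational functions, which is central in $\mathcal L$. The subalgebra $KB$ contains $\theta_1$, all $\k(x)e(\nu)$ and all $s_r$, so $KB=\mathcal L$. Thus the $2^nn!$ elements $T_we(\nu)$ span the right $\k(x)$-space $\mathcal Le(\nu)$. This space has dimension $2^nn!$, so they are independent.
\end{proof}

The proof also shows that the relations above, together with those of $R(\beta)$, are defining relations of $B$. We may therefore extend the grading of $R(\beta)$ by $\deg\theta e(\nu)=2(\Lambda,\alpha_{\nu_1})$. We also give $B$ a homological grading, by the number of factors $\theta$.

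Let $\partial$ be the odd derivation of $\mathcal L$ which vanishes in homological degree $0$ and satisfies $\partial(\theta_re(\nu))=x_r^{m_{\nu_r}}e(\nu)$. It makes $B$ a graded dg-algebra with $H_0(B)=R^\Lambda(\beta)$.

\begin{Lemma}\label{lem:formal}
The map $B\to R^\Lambda(\beta)$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\beta'$ and $e$ be as in Proposition \ref{prop:known} (3). Apply Lemma \ref{lem:basis} with the minimal coset representatives for $W_n/W_{n-1}$. It shows that $Be$ is a free right $B(\beta')$-module on the elements
$$
a_{j,r}=\psi_j\cdots\psi_{n-1}x_n^re,\qquad b_{j,r}=\psi_{j-1}\cdots\psi_1x_1^r\theta\psi_1\cdots\psi_{n-1}e,
$$
where $1\le j\le n$ and $r\ge0$. We have $\partial a_{j,r}=0$, and $\partial b_{j,r}$ lies in the submodule generated by the $a$'s. Hence $Be$ is the cone of a map between free dg-modules. By induction, it is quasi-isomorphic to $Be\otimes_{B(\beta')}R^\Lambda(\beta')$. This complex lies in homological degrees $1$ and $0$, and its differential is injective by Proposition \ref{prop:known} (3).
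\end{proof}

\subsection{The nil-Coxeter algebra}
Write $\sigma=\sigma(\Lambda,\beta)$. Let $G$ be the associated graded algebra of $(B,F)$. Its differential is zero, because $\partial$ lowers the filtration. From now on, $\Tor_m$ refers to total homological degree $m$, which includes the number of factors $\theta$.

For $J\subseteq\{0,\dots,n-1\}$, let $N_J\subseteq G$ be the subalgebra spanned by the $T_we(\nu)$ with $w$ in the parabolic subgroup $W_J$. Let $\k_\nu$ be the one-dimensional module, left or right, on which $e(\nu)$ acts as $1$ and all $T_r$ and $x_r$ act as $0$.

\begin{Lemma}\label{lem:nil}
Each $\Tor^{N_J}_\bullet(\k_\kappa,\k_\nu)$ is $\sigma$-bounded.
\end{Lemma}
\begin{proof}
We use induction on $|J|$. The algebra $N_\emptyset$ is semisimple, so let $J\ne\emptyset$. Put
$$
C^p=\bigoplus_{K\subseteq J,\ |K|=p}N_J\otimes_{N_K}\k_\nu .
$$
The natural projections, with alternating signs, make $C^\bullet$ a complex. The summand for $K$ has a basis consisting of the $T_w$ such that $w$ has no right descent in $K$. For fixed $w$, we get the complex of all subsets of the set of non-descents of $w$. It is acyclic unless $w$ is the longest element $w_J$. So there is an exact sequence
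\begin{equation}\label{eq:coxeter}
0\to\k T_{w_J}e(\nu)\to C^0\to\cdots\to C^{|J|-1}\to\k_\nu\to0 .
\end{equation}

The first term is some $\k_{\nu'}$, placed in degree $g$ and homological degree $h$. We claim that
\begin{equation}\label{eq:gh}
g\le\sigma\cdot(|J|+h).
\end{equation}
The numbers $g$, $|J|$ and $h$ are additive over the connected components of $J$. Each component acts on an interval of letters of $\nu$; let $\gamma$ be the sum of the corresponding simple roots.
\begin{itemize}
\item If the component does not contain $0$, each pair of strands crosses once. It contributes $|\gamma|-1$ to $|J|+h$, and $\rho(\gamma)-\frac12(\gamma,\gamma)$ to $g$. The ratio is $\sigma_2(\gamma)$.
\item If the component contains $0$, each pair of strands crosses twice and each strand carries one $\theta$. It contributes $2|\gamma|$ to $|J|+h$, and $2(\Lambda,\gamma)+2\rho(\gamma)-(\gamma,\gamma)$ to $g$. The ratio is $\sigma_1(\gamma)$.
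\end{itemize}
This proves \eqref{eq:gh}.

Since $N_J$ is free as a right $N_K$-module, we have $\Tor^{N_J}(\k_\kappa,N_J\otimes_{N_K}\k_\nu)=\Tor^{N_K}(\k_\kappa,\k_\nu)$. By induction and \eqref{eq:coxeter}, there is a $\sigma$-bounded sequence $V$, which we may choose independently of $\nu$, such that
$$
\dim\Tor_m^{N_J}(\k_\kappa,\k_\nu)_j\le\dim(V_m)_j+\dim\Tor^{N_J}_{m-|J|-h}(\k_\kappa,\k_{\nu'})_{j-g}
$$
for all $m$ and $j$. We iterate this inequality at most $m+1$ times. The total dimension is then polynomially bounded, and \eqref{eq:gh} shows that the bound on degrees is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $N=N_{\{0,\dots,n-1\}}$. The algebra $G$ is free as a right $N$-module, and $G\otimes_N\k_\nu=\k[x_1,\dots,x_n]e(\nu)$, with every $T_r$ acting as zero. The Koszul complex is a finite resolution of $\k_\nu$ by sums of shifts of this module. Thus $\Tor^G_\bullet(\k_\kappa,\k_\nu)$ is $\sigma$-bounded by Lemma \ref{lem:nil}.

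Let $M$ and $M'$ be graded right and left $R^\Lambda(\beta)$-modules. By Lemma \ref{lem:formal}, their $\Tor$ groups are the homology of the bar complex $\bigoplus_pM\otimes B^{\otimes p}\otimes M'$. This complex is finite-dimensional in each bidegree. We filter it by $F$, placing $M$ and $M'$ in filtration degree $0$. The associated graded complex is the bar complex of $G$, with coefficients in modules on which all $T_r$ act as zero. The composition factors of these modules are shifts of the $\k_\nu$, so its homology is $\sigma$-bounded. Passing to the associated graded complex cannot decrease the dimension of homology, and the theorem follows.
\end{proof}

\section{Proof of Step 2}
In this section, $A$ is as in Theorem \ref{thm:criterion}.

\subsection{Twisted modules}
For $s\in\k^\times$, let $\varphi_s$ be the automorphism of $A$ which acts on $A_j$ by $s^j$. Let $M_s$ be the twist of a module $M$ by $\varphi_s$. If $M$ is graded, multiplication by $s^{-r}$ in degree $r$ is an isomorphism $\vartheta_s:M_s\to M$. The following converse is standard.

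\begin{Lemma}\label{lem:gradable}
If $M$ is indecomposable and $M_s\cong M$ for infinitely many $s$, then $M$ is gradable.
\end{Lemma}
\begin{proof}
The pairs $(s,f)$, where $f:M\to M_s$ is an isomorphism, form an algebraic group. It maps onto $\k^\times$, so it has a cocharacter $z\mapsto(z^r,f_z)$ with $r\ge1$. The weight spaces of $f_z$ satisfy $A_jM^{(w)}\subseteq M^{(w+rj)}$. As $M$ is indecomposable, all weights are congruent modulo $r$, and they define a grading.
\end{proof}

\begin{Lemma}\label{lem:torsion}
If $M$ is indecomposable and not gradable, there is a map $M\to\tau M$ which does not factor through any gradable module.
\end{Lemma}
\begin{proof}
The space $\Hom(M,M_s)$ is the kernel of a linear map which depends regularly on $s$. If its dimension at $s=1$ were the generic one, the identity would extend to isomorphisms $M\cong M_s$ near $s=1$. By Lemma \ref{lem:gradable}, we therefore have $\hom(M,M_s)<\hom(M,M)$ for generic $s$.

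Let $P_1\to P_0\to M\to0$ be a minimal projective presentation. Then
$$
\hom(M,L)-\hom(L,\tau M)=\hom(P_0,L)-\hom(P_1,L)
$$
for every $L$. For $L=M_s$, the right side does not depend on $s$. Hence $\hom(M_s,\tau M)<\hom(M,\tau M)$ for generic $s$.

Suppose that $\Hom(M,\tau M)$ has a basis of maps $b_ia_i$ which factor through graded modules. The maps $b_i\vartheta_sa_i:M_s\to\tau M$ are linearly independent for $s=1$, and hence for generic $s$. This is a contradiction.
\end{proof}

\subsection{Irreducible maps}
Let $u:X\to Y$ be an injective irreducible map between non-projective indecomposable modules. Its cokernel $C$ is indecomposable, and there is a triangle
\begin{equation}\label{eq:triangle}
X\xrightarrow{u}Y\xrightarrow{\pi}C\xrightarrow{\varepsilon}X[1].
\end{equation}
Each $u[n]$ is irreducible, so it is injective or surjective according to the sign of $\dim Y[n]-\dim X[n]$. The next lemma collects known facts; compare \cite{Er, GZ}.

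\begin{Lemma}\label{lem:irr}
\begin{enumerate}
\item Let $f:L\to C$. If $\varepsilon f=0$, then $f$ factors through $\pi$. If $\varepsilon f\ne0$, then $\pi$ factors through $f$, and so $f$ is surjective.
\item If $C$ is not simple, then $u[1]$ is injective.
\item If $u[-1]$ is surjective, then $\pi[-2]$ factors in the stable category through any simple submodule of $C[-2]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The map $u$ factors through the pullback $Y\times_CL$. Since $u$ is irreducible, either $X\to Y\times_CL$ or $Y\times_CL\to Y$ splits.

(2) By (1), every simple submodule of $C$ lifts to $Y$. So the injective hull of $Y$ is the direct sum of those of $X$ and $C$. Hence $\dim Y[1]-\dim X[1]=\dim C[1]>0$.

(3) The kernel of $u[-1]$ is $K=C[-2]$. If $S\subseteq K$ is simple, then $K\to K/S$ extends to $X[-1]$ by the dual of (1). Its composite with $\pi[-2]$ is therefore stably zero.
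\end{proof}

\subsection{Gradability of components}
The following proposition uses only the polynomial growth of resolutions.

\begin{Prop}\label{prop:rigid}
Every component $\Z A^\infty_\infty$ or $\Z D_\infty$ is gradable.
\end{Prop}
\begin{proof}
Suppose that $\Theta$ is such a component and is not gradable. Then no $\Theta[n]$ is gradable, so all of them are regular.

We label the modules in $\Theta$ as $Y^{a,b}$ $(a,b\in\Z)$, so that the meshes are
$$
0\to Y^{a,b}\to Y^{a+1,b}\oplus Y^{a,b+1}\to Y^{a+1,b+1}\to0 .
$$
For $\Z D_\infty$, this means that $Y^{a,b}=Y^{b,a}$, that $Y^{a,a}$ is the direct sum of two modules on the short arms, and that the sequence for $a=b$ is the sum of two meshes.

The integer $c_a=\dim Y^{a+1,b}-\dim Y^{a,b}$ is nonzero and independent of $b$. Since all $\dim Y^{a,0}$ are positive, $c_a<0$ for some $a<0$, and $c_a>0$ for some $a\ge0$. Put $X=Y^{0,3}$ and $Y=Y^{1,3}$, and choose an irreducible map $u:X\to Y$. The type of $u[2a]$ is given by the sign of $c_a$. After replacing $\Theta$ and $u$ by a shift, we may thus assume that
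$$
u[-1]\text{ is surjective and }u\text{ is injective.}
$$
We use the notation \eqref{eq:triangle}.

\smallskip
\emph{(a) No module is the cokernel of an irreducible map $X_s\to Y_s$ for infinitely many $s$.}

Suppose that $C'$ is such a module. By Lemma \ref{lem:gradable}, infinitely many of these $Y_s$ are pairwise non-isomorphic. By Lemma \ref{lem:irr} (1), the maps $Y_s\to C'$ are totally ordered by factorization. We obtain arbitrarily long chains of non-isomorphisms, with nonzero composite, between indecomposable modules of the same dimension. This contradicts the Harada--Sai lemma.

In particular, $C$ is not gradable. So no $C[n]$ is simple, and $u[n]$ is injective for all $n\ge0$ by Lemma \ref{lem:irr} (2).

\smallskip
\emph{(b) $C\cong C[2]$.}

By Lemma \ref{lem:torsion}, there is a map $g:C[2]\to C$ which does not factor through a gradable module. By Lemma \ref{lem:irr} (3), $\pi$ does factor through a gradable module. Hence $\varepsilon g\ne0$, and $\pi$ factors through $g$.

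Suppose that $g$ is not an isomorphism, and complete it to a triangle
$$
D\to C[2]\xrightarrow{g}C\xrightarrow{w}D[1].
$$
Then $w\ne0$ and $w\pi=0$, so $w$ factors through $\varepsilon$. Thus the map $\sHom(\varepsilon,D[1])$ is nonzero. By \eqref{eq:serre}, there is $f:D[1]\to C[-1]$ with $\varepsilon[-1]f\ne0$. For $n\ge2$, Lemma \ref{lem:irr} (1) shows that both
$$
g[n]:C[n+2]\to C[n]\qquad\text{and}\qquad f[n-1]:D[n]\to C[n-2]
$$
are surjective. The kernel of the first is stably isomorphic to $D[n]$. Therefore
$$
\dim C[n+2]\ge\dim C[n]+\dim C[n-2]\qquad(n\ge2),
$$
which contradicts polynomial growth.

\smallskip
\emph{(c) $\dim\Ext^1(C,C)\le2$, with equality only if $C\cong C[1]$.}

This is a variant of an argument of Erdmann \cite{Er}. By (b), no $C[j]$ lies in $\Theta$. For each $j$, the function $Z\mapsto\dim\sHom(C[j],Z)$ on $\Theta$ is therefore additive on meshes, and it is $\tau$-invariant and non-negative. Such a function is constant on $A_\infty^\infty$, and is constant on the long arm of $D_\infty$. So each $\sHom(C,u[n])$ is a map between spaces of equal dimension. The long exact sequence of \eqref{eq:triangle} gives
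$$
\dim\Ext^1(C,C)=r_0+r_1,\qquad\text{where }r_j=\operatorname{rank}\sHom(C,\varepsilon[j]).
$$

Let $j\in\{0,1\}$, and let $f:C\to C[j]$ satisfy $\varepsilon[j]f\neq0$. Then $f$ and $f[1]$ are surjective. Since $\dim C[2]=\dim C$, the map $f$ is an isomorphism. The non-isomorphisms form a subspace of codimension at most one. Hence $r_j\le1$, and $r_1=0$ unless $C\cong C[1]$.

\smallskip
\emph{(d) There is $u':X\to Y$ such that $(\pi u')[1]\circ\varepsilon\ne0$.}

Complete $u$ to an almost split sequence
$$
0\to X\to Y\oplus X'\xrightarrow{(b,\,v)}Z\to0,\qquad Z=X[2].
$$
Then $v$ is an injective irreducible map, with a cokernel $\pi':Z\to C$ such that $\pi'b=\pi$. We have $\varepsilon\pi'\ne0$. Otherwise $\pi'=\pi'bf$ for some $f:Z\to Y$, and $bf$ is nilpotent.

The map $\varepsilon\pi':Z\to Z[-1]$ vanishes after composition with $b$ or $v$, and hence after composition with any radical endomorphism of $Z$. Under \eqref{eq:serre}, it must therefore pair nontrivially with $\mathrm{id}_Z$. By naturality, $\pi'[-1]\circ\varepsilon$ pairs nontrivially with $\mathrm{id}_C$. So the map
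$$
p:X=Z[-2]\xrightarrow{\pi'[-2]}C[-2]\cong C
$$
satisfies $p[1]\circ\varepsilon\ne0$.

Since $\Theta[-1]$ is regular and $u[-1]$ is surjective, $v[-1]$ is surjective. By Lemma \ref{lem:irr} (3), applied to $v$, the map $p$ factors stably through a simple submodule of $C$. This submodule is proper, so it lifts to $Y$. Thus $p=\pi u'$ in the stable category, for some $u'$.

\smallskip
\emph{(e) Conclusion.}

Let $\mathcal M$ be the scheme of $A$-module structures on $\k^{\dim C}$, and let $\mathcal O$ be the orbit of $C$. By Voigt's lemma (see \cite{Ga}), $T_C\mathcal M/T_C\mathcal O\cong\Ext^1(C,C)$. We claim that
\begin{equation}\label{eq:local}
\dim_C\mathcal M\le\dim\mathcal O+1 .
\end{equation}
Otherwise, (c) shows that $\mathcal M$ is smooth at $C$ and that $C\cong C[1]$. Smoothness forces every element of $\Ext^1(C,C)$ to have Yoneda square zero, because this square obstructs second order deformations. An isomorphism $C\to C[1]$ has nonzero square. This proves \eqref{eq:local}.

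The irreducible maps $X\to Y$ form an open subset of $\Hom(X,Y)$. The modules isomorphic to their cokernels thus form an irreducible constructible subset $\mathcal Z\supseteq\mathcal O$ of $\mathcal M$. The cokernels of $u+\lambda u'$ give a curve in $\mathcal Z$ through $C$, whose tangent vector has class $\pm(\pi u')[1]\circ\varepsilon$. By (d), this curve is not tangent to $\mathcal O$. Hence $\dim\mathcal Z\ge\dim\mathcal O+1$.

The union of all twists of $\mathcal Z$ is irreducible and contains $C$. By \eqref{eq:local}, it has the same closure as $\mathcal Z$. Choose $C'$ in a nonempty open subset of $\overline{\mathcal Z}$ contained in $\mathcal Z$. Then $C'_{s^{-1}}\in\mathcal Z$ for all but finitely many $s$. This contradicts (a).
\end{proof}

\subsection{A subadditive function}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that an infinite component $\Theta$ is neither a tube nor $\Z A_\infty$. By Theorem \ref{thm:shapes}, $\Theta=\Z\Delta$ with $\Delta$ Euclidean, $A_\infty^\infty$ or $D_\infty$. In the Euclidean case, $\Theta$ contains the radical of a projective module. Together with Proposition \ref{prop:rigid}, this shows that $\Theta$ is gradable.

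Fix a graded module $X$ in $\Theta$. Consider its component in the stable Auslander--Reiten quiver of graded modules, and let $\tilde\Delta$ be the graph of $\tau$-orbits of that component. The graph $\Delta$ has no loops and has a bounded additive function. Forgetting the grading preserves meshes, so $\tilde\Delta$ has these two properties as well.

On graded modules, $\tau=\Omega^2\langle-2d\rangle$. Let a subscript $0$ denote maps of degree zero. For graded modules $L,L'$, for $j\in\{0,1\}$ and for $n\ge1$, we have
$$
\sHom(\tau^nL,L'[j])_0=\Ext^{2n+j}(L\langle-2dn\rangle,L')_0 .
$$
The $(2n+j)$-th term of the minimal projective resolution of $L\langle-2dn\rangle$ lies in degrees at most $2(\sigma-d)n+O(1)$. As $\sigma<d$, these groups vanish for $n\gg0$. By the Auslander--Reiten formula, $\sHom(X,\tau^{n+1}Z)_0$ is dual to $\sHom(\tau^nZ,X[1])_0$. It follows that
$$
f(Z)=\sum_{n\in\Z}\dim\sHom(X,\tau^nZ)_0
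$$
is finite for every graded $Z$. It defines a function on $\tilde\Delta$.

The functor $\sHom(X,-)_0$ is half exact, so $f$ satisfies the subadditivity inequalities. The inequality at $X$ is strict, because $\mathrm{id}_X$ does not lift to the middle term of the almost split sequence. Since $\tilde\Delta$ is connected, $f$ is positive. Hence $\tilde\Delta$ is a finite Dynkin diagram or $A_\infty$, and has no bounded additive function. This is a contradiction.
\end{proof}

\section{Proof of Step 3}
In this section, the type is $A^{(1)}_\ell$, the level is $k=(\Lambda,\delta)$, the weight $\mu$ is dominant, and $\beta\ne0$. The form on the root lattice is positive semidefinite with radical $\Z\delta$, and $(\mu,\delta)=k>0$. So \eqref{eq:def} gives
\begin{equation}\label{eq:strict}
\df(\gamma)<d\qquad\text{for }0\le\gamma<\beta .
\end{equation}
In particular, $d\ge1$.

\subsection{Tensor products}

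\begin{Prop}\label{prop:tensor}
Let $R_1,\dots,R_r$ be algebras $R^\Lambda(\beta)$ as above, possibly with different $\ell$, where $r\ge2$. Then $R_1\otimes\cdots\otimes R_r$ is quasi-serial or is isomorphic to the Brauer graph algebra $\k[X,Y]/(X^2,Y^2)$.
\end{Prop}
\begin{proof}
Let $d_j$ and $\varsigma_j$ be the values of $d$ and $\sigma(\Lambda,\beta)$ for $R_j$. Choose $c>0$ such that every $c/\varsigma_j$ is an integer, and multiply the grading of $R_j$ by $c/\varsigma_j$. By Theorem \ref{thm:slope} and the K\"unneth formula, the tensor product has slope at most $c$. Its symmetrizing form lives in degree $2c\sum d_j/\varsigma_j$. By Theorem \ref{thm:criterion}, it is quasi-serial if $\sum d_j/\varsigma_j>1$.

By \eqref{eq:symmetric} and Lemma \ref{lem:def}, $\varsigma_j\le d_j+1$. Hence $d_j/\varsigma_j\ge\frac12$, with equality only if $d_j=1$ and $\varsigma_j=2$. In that case, the value $2$ is attained either at $\gamma=\alpha_i$ with $m_i=2$, or at $\gamma=\delta$ with $\ell=1$. In both cases $\df(\gamma)\ge1$, so $\gamma=\beta$ by \eqref{eq:strict}. Then $R_j\cong\k[X]/(X^2)$.
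\end{proof}

\subsection{The remaining cases}
If $d=1$, then $R^\Lambda(\beta)$ is a Brauer tree algebra up to Morita equivalence. Indeed, by \eqref{eq:def}, either $k=1$ and $\beta=\delta$, which is treated in \cite{AIP}, or $\beta<\delta$ is a root orthogonal to $\mu$, which is treated in \cite[Subsection 6.2]{ASW}. If $\beta=\alpha_i$, the algebra is $\k[X]/(X^{m_i})$. So we assume $d\ge2$ and $|\beta|\ge2$.

Only the $m_j$ with $j$ in the support of $\beta$ affect $R^\Lambda(\beta)$. In the next lemma we omit the other coefficients of $\Lambda$.

\begin{Lemma}\label{lem:list}
If Proposition \ref{prop:numerical} (2) does not apply, then one of the following holds, where $m\ge2$.
\begin{enumerate}[\rm(A)]
\item $\beta=\alpha_i+\eta$, and $i$ is neither in the support of $\eta$ nor adjacent to it.
\item $\beta$ is the sum of the simple roots in a proper cyclic interval with ends $i\ne j$, and $\Lambda=m\Lambda_i+\Lambda_j$.
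\item $\beta=\delta$ and $\Lambda=m\Lambda_i$.
\item $(\Lambda,\beta)$ is $(3\Lambda_i,2\alpha_i+\alpha_{i\pm1})$ with $\ell\ge2$, or $(4\Lambda_i,2\alpha_i)$, or $(2\Lambda_i,\alpha_{i-1}+2\alpha_i+\alpha_{i+1})$ with $\ell\ge3$.
\item $\ell=1$, and $(\Lambda,\beta)$ is $(\Lambda_0+\Lambda_1,\delta)$ or $(\Lambda_i,2\delta)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose first that $-a_{ij}\ge d$ for some $i,j$ in the support. Then $\ell=1$, $d=2$ and $\delta\le\beta$, so $k=\df(\delta)\le2$. If $k=2$, then $\beta=\delta$ by \eqref{eq:strict}. If $k=1$, the dominant weights of $V(\Lambda)$ are the $\Lambda-r\delta$, so $\beta=2\delta$. We are in case (C) or (E).

Otherwise, $m:=m_i\ge d$ for some $i$ in the support. Put $\eta=\beta-\alpha_i\ne0$. By \eqref{eq:def},
$$
(\mu,\eta)+\tfrac12(\eta,\eta)=d-m+1\le1 .
$$
Since $(\mu,\delta)\ge2$, we do not have $\eta\ge\delta$. Hence $(\eta,\eta)=2$ and $(\mu,\eta)=0$. So $\eta$ is the sum of the simple roots in a proper cyclic interval $L$, and $m_j=(\alpha_j,\beta)$ for $j\in L$.

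If $i\notin L$, we obtain (A), (B) or (C), according as $i$ is joined to $L$ by zero, one or two edges. If $i\in L$, then $m_j\ge0$ forces every neighbour $j\in L$ of $i$ to be an end of $L$. This gives (D).
\end{proof}

We now treat these cases in turn. By \cite[Proposition 2.6]{ASW}, we may rotate the diagram.

\smallskip
\textbf{Case (A).} Crossings between $i$ and the other colours are invertible. Hence $R^\Lambda(\beta)$ is Morita equivalent to $R^\Lambda(\alpha_i)\otimes R^\Lambda(\eta)$. Both $\Lambda-\alpha_i$ and $\Lambda-\eta$ are dominant, so Proposition \ref{prop:tensor} applies.

\smallskip
\textbf{Case (B).} The basic algebra is a Brauer graph algebra by \cite[Subsection 6.2]{ASW}.

\smallskip
\textbf{Case (C).} Call $t$ \emph{special} if $t=(-1)^{\ell+1}$ when $\ell\ge2$, and if $t=\pm2$ when $\ell=1$. If $t$ is not special, the basic algebra is a Brauer graph algebra by \cite[Subsection 6.1]{ASW}. The computation there is also valid for $m=2$; compare \cite{Ar}.

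Let $t$ be special, and take $i=0$. Let $y_j\in R(\delta)$ be the dot on the unique strand of colour $j$; it is central. All $Q_{j,j'}(y_j,y_{j'})$ lie in the symmetric algebra of a hyperplane $V\subset\sum\k y_j$ which does not contain $y_0$. Hence $R(\delta)=R'\otimes\k[y_0]$, where $R'$ is generated by $V$, the $\psi_r$ and the $e(\nu)$. The cyclotomic ideal is generated by $y_0^m$ and the $e(\nu)$ with $\nu_1\ne0$. Therefore
$$
R^{m\Lambda_0}(\delta)\cong R^{\Lambda_0}(\delta)\otimes\k[y_0]/(y_0^m).
$$
The second factor is $R^{m\Lambda_0}(\alpha_0)$, so Proposition \ref{prop:tensor} applies.

\smallskip
\textbf{Case (D).} By \cite[Subsections 6.3--6.5]{ASW}, the basic algebras are Brauer graph algebras unless $\ch\k$ is $3$, $2$ and $2$, respectively. We show that they are quasi-serial in these characteristics.

For the first pair, the basic algebra in characteristic $3$ is $\k[X,Y]/(X^3,Y^2)$ by \cite[Subsection 6.4]{ASW}. This algebra is quasi-serial over any $\k$, by Proposition \ref{prop:tensor}.

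For the second pair, the basic algebra in characteristic $2$ is $\k[X,Y]/(X^3,Y^2+X^2Y)$ by \cite[Subsection 6.5]{ASW}. Its socle is spanned by $X^2Y$. So it has the same quotient by the socle as $\k[X,Y]/(X^3,Y^2)$, and is quasi-serial by Subsection \ref{sub:brauer}.

For the third pair, take $i=1$. The algebra has two simple modules. Put $e=e(1,2,0,1)+e(1,2,1,0)$ and $E=eR^\Lambda(\beta)e$. The graded dimension formula \cite[Theorem 4.20]{BK-graded} shows that $E$ is the basic algebra, with graded Cartan matrix
$$
(1+q^2)\begin{pmatrix}1+q^2&q\\q&1+q^2\end{pmatrix}.
$$
In characteristic $2$, the assignment $x_r\mapsto1$, $\psi_r\mapsto0$, $e(\nu)\mapsto0$ defines a derivation $\xi$ of $R^\Lambda(\beta)$, and $\xi^2=0$. The dot $z=x_2e$ on the strand of colour $2$ is central in $E$. Since $\psi_1e=0$, we have $z=x_1e$, and so $z^2=0$. As $\xi(z)=e$, each $a\in E$ is uniquely of the form $a_0+za_1$ with $a_0,a_1\in E_0:=E\cap\ker\xi$; explicitly, $a_1=\xi(a)$. Thus $E=E_0\otimes\k[z]/(z^2)$.

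The graded Cartan matrix of $E_0$ is the matrix above without the scalar factor. Its indecomposable projective modules have simple socles, since those of $E$ do. Hence both composites of its two arrows are nonzero, and $E_0\cong R^{\Lambda_0+\Lambda_1}(\alpha_0+\alpha_1)$. Proposition \ref{prop:tensor} now shows that $E$ is quasi-serial.

\smallskip
\textbf{Case (E).} In $R^{\Lambda_0+\Lambda_1}(\delta)$, the relations reduce to $x_1=0$, $x_2\psi_1=\psi_1x_2=0$ and $\psi_1^2=x_2^2$. This is the Brauer graph algebra of a line with multiplicities $2,1,2$.

The algebra $R^{\Lambda_i}(2\delta)$ is tame by \cite{AIP}. Its basic algebra $E$ has a symmetrizing form $\operatorname{tr}$ in degree $4$, and its graded Cartan matrix is
$$
\begin{pmatrix}1+2q^2+q^4&q+q^3\\q+q^3&1+q^2+q^4\end{pmatrix}.
$$
Choose nonzero $a\in e_1Ee_2$ and $b\in e_2Ee_1$ of degree $1$, and nonzero $x\in e_2Ee_2$ of degree $2$. Then $x^2\ne0$. Let $V$ be the degree $2$ part of $e_1Ee_1$. We have $ab\ne0$, for otherwise the quiver would have two loops and a further arrow at vertex $1$, and $E$ would be wild.

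If $ba\ne0$, then $\operatorname{tr}(abab)\ne0$. Take $0\neq y\in V$ with $\operatorname{tr}(yab)=0$. Non-degeneracy gives $ya=by=0$ and, after rescaling, $y^2=(ab)^2$. So $E$ is the Brauer graph algebra of a line with multiplicities $2,2,1$.

If $ba=0$, then non-degeneracy gives $ax=xb=0$. Take $y\in V$ with $\operatorname{tr}(yab)=\operatorname{tr}(x^2)$. Then $yab=aby$, $bya=x^2$ and $y^2\in\soc E$. With the last condition replaced by $y^2=0$, these relations define a Brauer graph algebra, which has the same quotient by the socle as $E$. So $E$ is of Brauer type.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The first assertion follows from Proposition \ref{prop:numerical}, Lemma \ref{lem:list} and the discussion above. By the classification in \cite{AIP, Ar, ASW}, the tame algebras with $\mu$ dominant are those in (B) and (E), those in (C) with $t$ not special, those in (D) outside the exceptional characteristics, and those with basic algebra $\k[X,Y]/(X^2,Y^2)$. We have seen that all of them are of Brauer type.
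\end{proof}

\section{Blocks of cyclotomic Hecke algebras}

\begin{proof}[Proof of the corollary]
By \cite{DM}, the block $\mathcal B$ is Morita equivalent to a tensor product of blocks, each of which has its parameters in a single $q$-orbit. By \cite{BK-block, LM}, each factor is an algebra $R^\Lambda(\beta)$ of type $A^{(1)}_\ell$, where we take $\ell$ large if $q$ is not a root of unity.

Derived equivalences are compatible with tensor products \cite{Ri2}. We may therefore assume that $\Lambda-\beta$ is dominant in each factor, and discard the factors with $\beta=0$. By Theorem \ref{thm:dichotomy} and Proposition \ref{prop:tensor}, $\mathcal B$ is quasi-serial or of Brauer type. Since $\mathcal B$ is wild, it is quasi-serial. It has no finite component by Theorem \ref{thm:shapes} (1). Finally, a mesh of $\Z A_\infty$ or of a tube has at most two middle terms.
\end{proof}

\end{document}
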